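\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Radial scattering with inverse square potential]{Radial scattering for the subcritical wave equation with inverse square potential: smaller weights and unweighted data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scattering in the energy space for radial solutions of the defocusing wave equation with potential $a|x|^{-2}$, for all $d\ge3$, all $a>-(d-2)^2/4$ and all short range energy subcritical powers. The energy of the data may decay more slowly than the rate required by Miao, Shen and Zhao. For conformal and superconformal powers no weight is needed if the finite-energy data lie in $\dot H^s\times\dot H^{s-1}$, where $s$ may exceed the scaling index. Both results follow from a criterion on the trace of the solution on one light cone.
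\end{abstract}
\maketitle

\section{Introduction}

We study real-valued radial solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}&u_{tt}+\mathcal L_au=-|u|^{p-1}u,\qquad (x,t)\in\R^d\times\R,\\
&(u,u_t)|_{t=0}=(u_0,u_1),\end{aligned}\right.
\end{equation}
where $\mathcal L_a$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$ and
\begin{equation}\label{range}
d\ge3,\qquad a>-\frac{(d-2)^2}4,\qquad 1+\frac2{d-1}<p<1+\frac4{d-2}.
\end{equation}
Let $\mathcal H$ be the space of real radial pairs in $(\dot H^1\cap L^{p+1})\times L^2$. Data in $\mathcal H$ give a unique global solution (Proposition \ref{wp}), which conserves
\[
E=\int_{\R^d}\Big(\frac12|\nabla u|^2+\frac a2\frac{u^2}{|x|^2}+\frac12u_t^2+\frac{|u|^{p+1}}{p+1}\Big)dx.
\]
We say that $u$ \emph{scatters} if there are finite-energy solutions $u^\pm$ of $\partial_t^2u^\pm=\Delta u^\pm$ such that $\|\nabla_{x,t}(u-u^\pm)(t)\|_{L^2}\to0$ as $t\to\pm\infty$. The scaling index is $s_p=\frac d2-\frac2{p-1}$. It equals $\frac12$ at $p_{conf}=1+\frac4{d-1}$. We also set
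\[
E_\kappa=\int_{\R^d}(1+|x|^\kappa)\big(|\nabla u_0|^2+u_1^2+|u_0|^{p+1}\big)dx,\qquad
\kappa_0=\frac{(d+2)-(d-2)p}{p+1}\in(0,1).
\]

\subsection{Background and Motivations}
Consider first $a=0$. Shen \cite{Shen3,Shend} proved radial scattering for $p\ge p_{conf}$ and $3\le d\le6$ when $E_{\kappa_0}<\infty$. Li and Shen \cite{LS} treated $\frac{3-d+2\sqrt{d^2-d+1}}{d-1}<p<p_{conf}$ with the same weight. Yang \cite{Yang} obtained non-radial results with larger weights. Dodson \cite{Dod1,Dod2} proved scattering for radial data in $\dot H^{s_p}\times\dot H^{s_p-1}$ when $\frac12<s_p<1$.

For $a\ne0$ the closest work is that of Miao, Shen and Zhao \cite{MSZ}. They proved radial scattering under the assumptions
\[
3\le d\le6,\quad p\ge p_{conf},\quad a>-\tfrac{(d-2)^2}4+\big(\tfrac{(d-2)p-d}{2p}\big)^2,\quad E_{\kappa_0}<\infty.
\]
Recently Du and Liu \cite{DL} proved scattering for radial data in $\dot H^{s_p}\times\dot H^{s_p-1}$ when $p\ge p_{conf}$ and $a\ge-\frac{(d-1)(d-3)}4$.

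These weighted results stop at $\kappa_0$, and the unweighted ones stop at $s_p$. We go past both exponents.

\subsection{Main Results}
Let $\kappa_1$ be the unique root in $(0,\kappa_0)$ of
\begin{equation}\label{k1}
(p+1)(\kappa_0-\kappa)(1-\kappa)=2\kappa(1-\kappa_0),
\end{equation}
and put $s_1=1-\frac{\kappa_0}2-\frac{\kappa_1}{p+1}$. Since $s_p=1-\frac{\kappa_0}2-\frac{\kappa_0}{p-1}$, we have $s_1>s_p$.

\begin{theorem}\label{main}
Assume \eqref{range}. Suppose that $(u_0,u_1)\in\mathcal H$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $E_\kappa<\infty$ for some $\kappa>\kappa_1$;
\item[(ii)] $(u_0,u_1)\in\dot H^s\times\dot H^{s-1}$ for some $s$ with $\frac12\le s<s_1$.
\end{enumerate}
Then the solution of \eqref{eq} scatters. The same holds for sums of data of these two types.
\end{theorem}

Part (i) contains the main theorem of \cite{MSZ} and relaxes each of the four assumptions above. The interval in (ii) is nonempty for all $p\ge p_{conf}$ and for some smaller powers. For $d=p=3$,
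\[
\kappa_1=\tfrac{7-\sqrt{17}}8=0.359\ldots,\qquad s_1=\tfrac{17+\sqrt{17}}{32}=0.660\ldots,\qquad\text{whereas }\kappa_0=s_p=\tfrac12.
\]

\begin{remark}
Under (ii) the energy may decay arbitrarily slowly and the critical norm may be infinite. For $p\ge p_{conf}$, an example is $u_1=0$ and $u_0=\langle x\rangle^{-b}+h$, with $\frac d2-s_1<b<\frac2{p-1}$ and any radial $h\in H^1$. On the other hand, \cite{Dod1,Dod2,DL} do not assume finite energy and give convergence in the critical norm. Theorem \ref{main} does not contain those results.
\end{remark}

\begin{remark}
The lower bound on $p$ is sharp; see Remark \ref{long}. I do not claim that $\kappa_1$ and $s_1$ are sharp. The best possible statement would be that all data in $\mathcal H$ scatter, and I neither prove nor disprove it. It does hold generically, by the next corollary.
\end{remark}

\begin{corollary}\label{generic}
Under \eqref{range}, the data whose solutions scatter contain a dense $G_\delta$ subset of $\mathcal H$.
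\end{corollary}

We now describe the proof. In \cite{MSZ}, characteristics control the region $t-|x|\lesssim t^{1-\kappa_0}$, while the weight confines the energy to $t-|x|\lesssim t^{1-\kappa}$. These regions no longer match when $\kappa<\kappa_0$. We use instead that outgoing energy falls behind a light cone only through the flux of potential energy. Small, rapidly oscillating incoming waves cannot sustain this flux, even when their energy decays slowly. To make this precise, write $\delta_h\varphi=\varphi(\cdot+h)-\varphi$ and
\[
[\varphi]_T=\sup_{[T,2T]}\varphi^2+\sup_{0<h\le T}\frac1h\int_T^{2T}|\delta_h\varphi(\xi)|^2d\xi .
\]

\begin{proposition}[Scattering criterion]\label{crit}
Assume \eqref{range}, let $u$ have data in $\mathcal H$, and fix $R_0\in\R$. Let $\varphi(\xi)$ be the value of $|x|^{\frac{d-1}2}u$ where $|x|+t=\xi$ and $|x|-t=R_0$. If $[\varphi]_T=O(T^\nu)$ as $T\to\infty$ for some $\nu<1-\kappa_0$, then $u$ scatters as $t\to+\infty$.
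\end{proposition}

Theorem \ref{main} then only requires estimates outside a light cone.

Several tools are borrowed. The reduction to one dimension and the construction of the radiation field follow \cite{Shen3,Shend,MSZ}. The multiplier $r(\partial_t+\partial_r)$ is that of Dafermos and Rodnianski \cite{DR}, used for defocusing waves in \cite{Yang}. Removing a high frequency wave and estimating the energy of the remainder is Bourgain's Fourier truncation method \cite{Bou}; see also \cite{KPV,Dod1}. The main new step is Lemma \ref{key}, which performs such a truncation on null lines, with a geometric optics correction.

\subsection{The structure of this paper}
Section \ref{s2} treats well-posedness. Sections \ref{s3} and \ref{s4} give flux and Morawetz estimates for all data in $\mathcal H$. Proposition \ref{crit} is proved in Section \ref{s5}, and Theorem \ref{main} and Corollary \ref{generic} in Section \ref{s6}.

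We write $r=|x|$, $\langle v\rangle=(1+v^2)^{1/2}$, $f(v)=|v|^{p-1}v$, $F(v)=\frac{|v|^{p+1}}{p+1}$, and
\[
\gamma=\tfrac{(d-1)(p-1)}2>1,\qquad \lambda=a+\tfrac{(d-1)(d-3)}4>-\tfrac14,\qquad q=\tfrac{p-1}{p+1}.
\]
We often use $p<5$ and $1-\kappa_0=\frac{2(\gamma-1)}{p+1}$. Implicit constants may depend on $d,p,a$ and the solution. Up to and including Lemma \ref{rad}, they depend on the solution only through a bound for $E$.

\section{Technical lemmas and well-posedness}\label{s2}

We use three known facts. First, radial functions satisfy (see \cite[Lemma 2.1]{MSZ})
\begin{equation}\label{pw}
|u(r)|\lesssim r^{-\frac{d-2}2}\|u\|_{\dot H^1},\qquad
|u(r)|\lesssim r^{-\frac{2(d-1)}{p+3}}\|u\|_{\dot H^1}^{\frac2{p+3}}\|u\|_{L^{p+1}}^{\frac{p+1}{p+3}}.
\end{equation}
Second, for $d\ge3$ and $a>-\frac{(d-2)^2}4$ we have, by \cite[Section 2]{BPST},
\begin{equation}\label{res}
\sup_{\operatorname{Re}\tau>0}\big\||x|^{-1}(\mathcal L_a+\tau^2)^{-1}|x|^{-1}\big\|_{L^2\to L^2}<\infty.
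\end{equation}
Third, by \cite[Theorem 2.1]{DKM}, there is a bijection between radial finite-energy free waves $u_L$ and functions $G\in L^2(\R)$ such that, as $t\to+\infty$,
\begin{equation}\label{free}
r^{\frac{d-1}2}\big(\partial_tu_L,\ \partial_ru_L,\ u_L/r\big)-G(t-r)\,(1,-1,0)\to0\quad\text{in }L^2((0,\infty),dr).
\end{equation}

\begin{proposition}[Well-posedness]\label{wp}
For $(u_0,u_1)\in\mathcal H$, problem \eqref{eq} has a unique distributional solution with $(u,u_t)\in L^\infty(\R;\mathcal H)$. It is continuous in $\mathcal H$ and conserves $E$. If the data converge in $\mathcal H$, the solutions converge weakly in $\mathcal H$ at each time.
\end{proposition}

\begin{proof}
The Galerkin method \cite[Chapter 1]{Lions}, with radial test functions, gives a weakly continuous solution with $E(t)\le E(0)$.

The difference $y$ of two solutions has zero data, satisfies $\|y(t)\|_{H^1}\lesssim1+|t|$, and solves $y_{tt}+\mathcal L_ay=Py$. By \eqref{pw}, $|P|\lesssim|x|^{-(d-2)(p-1)/2}$. Put $\varpi=|x|^{-1}+M$. Since $(d-2)(p-1)<4$, we have $|P|\le\eps_M\varpi^2$ with $\eps_M\to0$ as $M\to\infty$.

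Let $\mathcal R=(\mathcal L_a+\tau^2)^{-1}$ with $\operatorname{Re}\tau=M$. The spectral theorem gives $\|\mathcal R\|\le M^{-2}$ and $\|\mathcal L_a^{1/2}\mathcal R\|\le M^{-1}$. Together with Hardy's inequality, duality and \eqref{res}, this gives $\|\varpi\mathcal R\varpi\|\le C$ independently of $\tau$ and $M$. By the Laplace transform and Plancherel's theorem,
\[
\|e^{-Mt}\varpi y\|_{L^2(t>0)}\le C\|e^{-Mt}\varpi^{-1}Py\|_{L^2(t>0)}\le C\eps_M\|e^{-Mt}\varpi y\|_{L^2(t>0)}<\infty .
\]
Hence $y=0$ for $t>0$, and likewise for $t<0$.

By uniqueness, the energy inequality holds from any initial time and in both directions. So $E$ is conserved. Weak continuity and uniform convexity then give strong continuity. The last assertion follows from local compactness and uniqueness.
\end{proof}

\section{Energy flux}\label{s3}

Put $w=r^{\frac{d-1}2}u$, $\xi=t+r$ and $\eta=t-r$. For $r>0$,
\begin{equation}\label{weq}
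4w_{\xi\eta}+r^{-\gamma}f(w)+\lambda r^{-2}w=0.
\end{equation}
In particular $w_{\xi\eta}$ is continuous. Locally, $w$ is therefore the sum of an $H^1$ function of $\xi$, an $H^1$ function of $\eta$, and a $C^1$ function with continuous mixed derivative. This justifies the traces on null lines and the multiplier identities that we use in $r>0$.

Define
\begin{gather*}
U=\frac{\lambda w^2}{2r^2}+\frac{F(w)}{r^\gamma},\qquad U'=-\frac{\lambda w^2}{r^3}-\frac{\gamma F(w)}{r^{\gamma+1}},\qquad
\bar e=w_\xi^2+w_\eta^2+\frac{w^2}{r^2}+\frac{|w|^{p+1}}{r^\gamma},\\
e_+=w_\eta^2+\tfrac12U,\qquad e_-=w_\xi^2+\tfrac12U,\qquad e=e_++e_-.
\end{gather*}
Then $\int_0^\infty e\,dr=\mathcal E:=E/|S^{d-1}|$ and $\int_0^\infty\bar e\,dr\lesssim1$. By \eqref{pw}, $|w|\lesssim r^{\gamma/(p+3)}$. Since $2\gamma<p+3$, there is $\eps_0>0$ with
\begin{equation}\label{dec}
r^{-2}w^2\lesssim r^{-1-\eps_0},\qquad |U|\lesssim r^{-\eps_0}\qquad(r\ge1).
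\end{equation}
Equation \eqref{weq} gives
\begin{equation}\label{pm}
\partial_te_++\partial_r\big(w_\eta^2-\tfrac12U\big)=-\tfrac12U',\qquad
\partial_te_--\partial_r\big(w_\xi^2-\tfrac12U\big)=\tfrac12U'.
\end{equation}
We may integrate these identities against any bounded Lipschitz weight that vanishes at $r=0$. Indeed, a cutoff at $r\approx\eps$ produces an error $O(\iint_{r<2\eps}\bar e)$, which tends to zero on bounded time intervals.

\begin{proposition}[Energy flux]
If $\chi$ is smooth and $\chi'$ has compact support, then
\begin{equation}\label{loc}
\frac d{dt}\int_0^\infty\chi(t-r)\,e\,dr=\int_0^\infty\chi'(t-r)\,(2w_\xi^2+U)\,dr.
\end{equation}
Moreover, uniformly in $\eta\in\R$,
\begin{equation}\label{flux}
\int_1^\infty r^{-\gamma}|w(r,r+\eta)|^{p+1}dr\lesssim1.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{loc}, add the identities \eqref{pm}, use the weight $\chi(t-r)-\chi(t)$, and apply energy conservation. Next integrate \eqref{loc} over $[\eta+1,\eta+R]$, let $\chi'\ge0$ concentrate at $\eta$, and discard $w_\xi^2$. This gives $\int_1^RU(r,r+\eta)\,dr\le C$. Now \eqref{flux} follows from \eqref{dec}.
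\end{proof}

\begin{remark}\label{long}
So far we have not used $\gamma>1$. Let $1<p\le1+\frac2{d-1}$, so that $\gamma\le1$. Suppose that $u$ scatters to a nonzero free wave with radiation field $G$. Then $-w_r(t-\eta,t)\to G(\eta)$ in $L^2_{loc}$. Hence $\liminf_{t\to\infty}\int_I|w(t-\eta,t)|^{p+1}d\eta>0$ for some bounded interval $I$. Integrating \eqref{flux} over $I$ gives $\int^\infty t^{-\gamma}dt<\infty$, which is false. This is the familiar long range obstruction; compare \cite{Gla}.
\end{remark}

\section{Morawetz estimates}\label{s4}

We only need a qualitative estimate. It holds in the whole range \eqref{range}.

\begin{proposition}\label{mor}
As $T\to\infty$,
\[
\int_0^T\!\!\int_0^\infty\big(w_\xi^2+r^{-2}w^2+r^{-\gamma}|w|^{p+1}\big)\,dr\,dt=o(T).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $(-\infty,2]$ and $\psi=0$ on $[3,\infty)$. Apply \eqref{loc} with $\chi(\eta)=\psi(4+2\eta/T)$. Since $\chi'\le0$, \eqref{dec} gives
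\begin{equation}\label{tail}
\sup_{0\le t\le T}\int_{2T}^\infty\bar e(r,t)\,dr\lesssim\int_{T/2}^\infty\bar e(r,0)\,dr+T^{-\eps_0}=o(1).
\end{equation}
Now use the weight $r\psi(r/T)$ in the second identity of \eqref{pm}. Uniformly for $0\le t\le T$,
\[
\frac d{dt}\int\psi(\tfrac rT)\,re_-\,dr+\int\psi(\tfrac rT)\Big(w_\xi^2+\frac{\lambda w^2}{4r^2}+\frac{\gamma-1}2\frac{F(w)}{r^\gamma}\Big)dr=o(1).
\]
Fix $c$ with $\max(0,-4\lambda)<c<1$, and apply the identity
\[
w_\xi^2=\Big(w_\xi-\frac w{4r}\Big)^2+\frac{w^2}{16r^2}+(\partial_t+\partial_r)\frac{w^2}{8r}
\]
to the portion $cw_\xi^2$. There is no boundary term at $r=0$, because $w^2/r\le\int_0^rw_r^2$. We obtain
\begin{multline*}
\frac d{dt}\int\psi(\tfrac rT)\Big(re_-+\frac{cw^2}{8r}\Big)dr\\
+\int\psi(\tfrac rT)\Big((1-c)w_\xi^2+\frac{c+4\lambda}{16}\frac{w^2}{r^2}+\frac{\gamma-1}2\frac{F(w)}{r^\gamma}\Big)dr\le o(1).
\end{multline*}
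The first integral is nonnegative since $c+2\lambda>0$. At $t=0$ it is at most $C\int_0^{3T}r\bar e\,dr=o(T)$. Integrate over $[0,T]$, and use \eqref{tail} for the region $r>2T$.
\end{proof}

\section{Characteristic lines and the scattering criterion}\label{s5}

We first reduce scattering to an equality of energies.

\begin{lemma}\label{rad}
There is $G\in L^2(\R)$ such that, for almost every $\eta$,
\begin{equation}\label{Gconv}
|w_\eta(r,r+\eta)-G(\eta)|\lesssim r^{-(1-\kappa_0)/2}\qquad(r\ge1).
\end{equation}
We have $\|G\|_2^2\le\mathcal E$. If equality holds, then $u$ scatters as $t\to+\infty$.
\end{lemma}

\begin{proof}
On the line $t=r+\eta$, H\"older's inequality, \eqref{flux} and $|w|\lesssim r^{1/2}$ give
\[
\int_R^\infty\big(r^{-\gamma}|w|^p+r^{-2}|w|\big)dr\lesssim R^{-\frac{\gamma-1}{p+1}}+R^{-\frac12}.
\]
Integrating \eqref{weq} yields \eqref{Gconv}. As a function of $\eta$, the quantity $r^{\frac{d-1}2}(u_t-u_r)=2w_\eta+\frac{d-1}{2r}w$ is bounded in $L^2$ and converges locally to $2G$ as $t\to\infty$. Hence $G\in L^2$, and the convergence is weak in $L^2$.

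Let $u_L$ correspond to $G$ in \eqref{free}, and set $\langle u,v\rangle_a=\frac12\int(u_tv_t+u_rv_r+ar^{-2}uv)r^{d-1}dr$. Both $\langle u,u_L\rangle_a$ and $\|u_L\|_a^2$ tend to $\|G\|_2^2$, while $\|u\|_a^2\le\mathcal E$. Therefore
\[
\limsup_{t\to\infty}\|u-u_L\|_a^2\le\mathcal E-\|G\|_2^2.
\]
By Hardy's inequality, $\|\cdot\|_a$ is equivalent to the norm of $\dot H^1\times L^2$.
\end{proof}

In the next lemma $x$ and $y$ are rescaled null coordinates. The point is that the constants are independent of $N$ and of $\|g'\|_2$.

\begin{lemma}\label{key}
Let $1<p\le5$ and $K\ge1$. There are $\theta_*,C>0$, depending only on $p$ and $K$, with the following property. Let $N>0$ and $0\le\theta,\sigma\le\theta_*$. Let $w$ be a continuous solution of
\[
w_{xy}+Nb\,f(w)+cw=0\quad\text{on }[0,1]\times[1,2],
\]
where $b\in C^1$, $c\in C^0$, $K^{-1}\le b\le K$, $b_x\ge0$, $|b_y|\le K$ and $c^2\le\sigma N$. Suppose that $w(0,\cdot)$ is the restriction of $g\in H^1(\R)$, and that
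\[
\|g\|_\infty^2+\sup_{h>0}h^{-1}\|\delta_hg\|_2^2\le\sigma,\qquad\int_0^1|w(x,1)|^{p+1}dx\le\theta.
\]
Then
\[
\sup_{1\le y\le2}\int_0^1|w(x,y)|^{p+1}dx\le\theta+C\sigma^{1/2}(\theta+\sigma)^{1/2}.
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we assume $N\ge1$.

\emph{Step 1: the high frequency wave.}
Take a real even Schwartz function $\rho$ with $\hat\rho=1$ on $[-1,1]$. Put $g_0=N\rho(N\cdot)*g$ and $\phi_0=g-g_0$. Both $\phi_0$ and $g_0'$ are weighted averages of differences $\delta_hg$. Hence
\[
\|\phi_0\|_\infty^2+N\|\phi_0\|_2^2+N^{-1}\|g_0'\|_2^2\lesssim\sigma.
\]
Since $\hat\phi_0=0$ on $[-N,N]$, the functions $\phi_k=\partial_y^{-k}\phi_0$ satisfy $\|\phi_k\|_2\le N^{-k}\|\phi_0\|_2$. Divide $[1,2]$ into $\lceil N\rceil$ equal intervals $I_j$. For $k\ge1$,
\begin{equation}\label{amal}
\sum_j\sup_{I_j}|\phi_k|^2\lesssim N\|\phi_k\|_2^2+N^{-1}\|\phi_{k-1}\|_2^2\lesssim N^{-2k}\sigma.
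\end{equation}
Define
\[
\Psi(\tau,y)=e^{-\tau\partial_y^{-1}}\phi_0=\sum_{k\ge0}\frac{(-\tau)^k}{k!}\phi_k(y),\qquad\text{so that }\Psi_{\tau y}=-\Psi.
\]
This Fourier multiplier has modulus one. Thus $\Psi$ and $\Psi_\tau$ are bounded in $H^1_y$, and hence pointwise, uniformly in $\tau$. With $V(v)=p\langle v\rangle^{p-1}$, we can therefore solve
\[
\Lambda_x=Nb\,V\big(w-\Psi(\Lambda,y)\big),\qquad\Lambda(0,y)=0,
\]
on $0\le x\le1$ for each $y$. Set $\phi=\Psi(\Lambda,y)$ and $v=w-\phi$.

The function $w-\Psi=(w-g)+g_0-(\Psi-\phi_0)$ has continuous derivatives in $\tau$ and $y$. Hence $\Lambda_y$, $\Lambda_{xy}$, $v_y$ and $v_{xy}$ are continuous. Differentiating, we find $v(0,\cdot)=g_0$ and
\[
v_{xy}+Nbf(v)=S:=S_1+S_2-cw,
\]
where
\[
S_1=-Nb\big(f(v+\phi)-f(v)-V(v)\phi\big),\qquad S_2=-\Psi_\tau\Lambda_{xy}-\Psi_{\tau\tau}\Lambda_x\Lambda_y.
\]
Since $b_x\ge0$,
\begin{equation}\label{nullen}
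\partial_x\frac{v_y^2}{2Nb}+\partial_yF(v)\le\frac{|Sv_y|}{Nb}.
\end{equation}

\emph{Step 2: the error terms.}
The function
\[
\Theta(X)=\sup_{x\le X}\frac1N\int_1^2v_y^2\,dy+\sup_y\int_0^X|v|^{p+1}dx
\]
is continuous, and $\Theta(0)\lesssim\sigma$. Suppose that $\Theta=\Theta(X)\le1$, and restrict all integrals to $x\le X$. We claim that
\begin{equation}\label{claim}
N^{-1}\iint|Sv_y|\lesssim(\sigma\Theta)^{1/2}.
\end{equation}

The bound $\Theta\le1$ gives $0\le\Lambda\le C_0N$. Let
\[
\Phi(y)=\sup_{0\le\tau\le C_0N}|\Psi|,\qquad
\beta_j=\sup_{0\le\tau\le C_0N,\ y\in I_j}\big(N|\Psi_\tau|+N^2|\Psi_{\tau\tau}|\big).
\]
Summing the power series and using \eqref{amal}, we get on $[1,2]$
\[
\|\Phi\|_\infty^2+N\|\Phi\|_2^2+\sum_j\beta_j^2\lesssim\sigma.
\]
In particular $|\phi|\le1$ if $\theta_*$ is small. Then $\|w\|_{L^2_{x,y}}\lesssim1$ and $\|v_y\|_{L^2_{x,y}}\le(N\Theta)^{1/2}$, so the term $cw$ satisfies \eqref{claim}.

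Next, $|S_1|\lesssim N\langle v\rangle^{p-2}|\phi|$, as one sees by treating $|v|\le2$ and $|v|>2$ separately. Since $p-2\le\frac{p+1}2$,
\[
N^{-1}\iint|S_1v_y|\lesssim\|\Phi\|_2\,\sup_y\big\|\langle v\rangle^{\frac{p+1}2}\big\|_{L^2_x}\|v_y\|_{L^2_{x,y}}\lesssim(\sigma\Theta)^{1/2}.
\]

For $S_2$, put $A_j(x)=\sup_{I_j}\langle v(x,\cdot)\rangle$ and $n_j=N^{-1/2}\|v_y\|_{L^4_xL^2(I_j)}$. The oscillation of $v(x,\cdot)$ on $I_j$ is at most $\Theta^{1/2}\le1$. Therefore
\[
\|A_j\|_{L^{p+1}_x}\lesssim1,\qquad \sum_jn_j^4\le\int\Big(\frac1N\int_1^2v_y^2\,dy\Big)^2dx\le\Theta^2.
\]
On $I_j$ we have $|\Lambda_x|\lesssim NA_j^{p-1}$ and $|\Lambda_{xy}|\lesssim NA_j^{p-1}+NA_j^{(p+1)/2}|v_y|$. As $\frac43(p-1)\le p+1$, H\"older's inequality gives
\[
\|\Lambda_x\|_{L^{4/3}_xL^\infty(I_j)}\lesssim N,\qquad
\|\Lambda_y\|_{L^\infty_xL^2(I_j)}\le\|\Lambda_{xy}\|_{L^{4/3}_xL^2(I_j)}\lesssim N^{\frac12}+N^{\frac32}n_j.
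\]
Hence $\|S_2\|_{L^{4/3}_xL^2(I_j)}\lesssim\beta_j(N^{-1/2}+N^{1/2}n_j)$, and
\[
N^{-1}\iint|S_2v_y|\lesssim\sum_j\beta_j\big(N^{-1}n_j+n_j^2\big)\lesssim\sigma^{1/2}\big(N^{-1/2}\Theta^{1/2}+\Theta\big).
\]
This proves \eqref{claim}.

\emph{Step 3: conclusion.}
Integrate \eqref{nullen} over rectangles $[0,x]\times[1,y]$. Using $|\phi|\lesssim\sigma^{1/2}$ and \eqref{claim}, we get $\Theta\lesssim\theta+\sigma+(\sigma\Theta)^{1/2}$. For small $\theta_*$, a continuity argument gives $\Theta(1)\lesssim\theta+\sigma$. Integrating \eqref{nullen} once more,
\[
\int_0^1|v(x,y)|^{p+1}dx\le\int_0^1|v(x,1)|^{p+1}dx+C\sigma^{1/2}(\theta+\sigma)^{1/2}.
\]
Replacing $v$ by $w$ in either integral costs $O\big(\sigma^{1/2}(\theta+\sigma)^{\frac p{p+1}}\big)$. The lemma follows for $N\ge1$.

\emph{Step 4: the case $N<1$.}
Take $\phi=g(y)$ and $v=w-g$. Then \eqref{nullen} holds with $S=-Nb(f(w)-f(v))-cw$. If $\Theta\le1$, the oscillation of $v(x,\cdot)$ on $[1,2]$ is at most $1$. So $A=\sup_y\langle v\rangle$ is bounded in $L^{p+1}_x$. Since $|f(w)-f(v)|\lesssim A^{p-1}\sigma^{1/2}$, estimate \eqref{claim} holds again, and Step 3 applies.
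\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
We show that $\|G\|_2^2=\mathcal E$. A time translation only shifts $\varphi$, so we may assume $R_0=0$. For large $D$ define
\[
\theta(\xi)=\frac{\xi^{1-\gamma}}D\int_0^D|w|^{p+1}d\eta\qquad(\xi\ge2D),
\]
where the integral is taken at fixed $\xi$. Below, $o(1)$ refers to $D\to\infty$. Proposition \ref{mor} gives $\int_{2D}^{4D}\theta\,d\xi/\xi=o(1)$. Choose $T_0\in[2D,4D]$ with $\theta(T_0)=o(1)$.

For $T\ge T_0$ set $L=T^{1-\kappa_0}$, $x=\eta/D$, $y=\xi/T$ and $\tilde w=L^{-1/2}w$. Note that $L^{(p+1)/2}=T^{\gamma-1}$, so $\theta(Ty)=y^{1-\gamma}\int_0^1|\tilde w(x,y)|^{p+1}dx$. By \eqref{weq}, $\tilde w$ solves the equation of Lemma \ref{key} with
\[
N=\frac DL,\qquad b=\frac14\Big(\frac Tr\Big)^\gamma,\qquad c=\frac{\lambda DT}{4r^2},\qquad \frac rT=\frac12\Big(y-\frac DTx\Big)\in\Big[\frac14,1\Big].
\]
The conditions on $b$ hold with $K=K(\gamma)$, and $c^2/N\lesssim DL/T^2\le T^{-\kappa_0}$. Let $g(y)$ be $L^{-1/2}\varphi(Ty)$ times a fixed cutoff which equals $1$ on $[1,2]$ and is supported in $(\frac12,4)$. We may then take $\sigma=CT^{-\delta}$, where $\delta=\min(\kappa_0,1-\kappa_0-\nu)>0$.

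Fix $\eps>0$ with $2^{1-\gamma}(1+\eps)<1$. As long as $\theta(T)\le\theta_*$, Lemma \ref{key} and Young's inequality give
\[
\theta(Ty)\le y^{1-\gamma}\big((1+\eps)\theta(T)+CT^{-\delta}\big),\qquad1\le y\le2.
\]
For large $D$, induction shows that this applies at every $T=2^jT_0$. Summing the resulting geometric series,
\begin{equation}\label{small}
\frac1D\int_{4D}^\infty\!\int_{t-D}^{t}\frac{|w|^{p+1}}{r^\gamma}\,dr\,dt\lesssim\int_{T_0}^\infty\theta\,\frac{d\xi}\xi\lesssim\theta(T_0)+D^{-\delta}=o(1).
\end{equation}

Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, $\chi(0)=1$ and $\chi'\ge0$ on $(-1,0)$. Put $\chi_D=\chi(\eta/D)$. By \eqref{loc} and Proposition \ref{mor}, $\int\chi_De\,dr=\mathcal E+o(1)$ uniformly for $0\le t\le5D$. Proposition \ref{mor} also provides $t_D\in[4D,5D]$ with $\int|e_-(t_D)|\,dr=o(1)$. Thus $\int\chi_De_+(t_D)\,dr=\mathcal E+o(1)$.

For $t\ge4D$, \eqref{pm} and \eqref{dec} give
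\[
\frac d{dt}\int\chi_De_+\,dr=\int\Big(\frac{\chi'(\eta/D)}DU-\frac{\chi_D}2U'\Big)dr
\ge-\frac CD\int_{t-D}^t\frac{|w|^{p+1}}{r^\gamma}dr-Ct^{-1-\eps_0}.
\]
Integrate over $[t_D,\infty)$. By \eqref{small}, \eqref{Gconv} and \eqref{dec}, we find $\int\chi_DG^2d\eta\ge\mathcal E-o(1)$. Let $D\to\infty$ and apply Lemma \ref{rad}.
\end{proof}

\section{Exterior estimates and the proof of Theorem \ref{main}}\label{s6}

Let the data be as in Theorem \ref{main}. Fix $\kappa\in(\kappa_1,\kappa_0)$ close to $\kappa_1$, and put
\[
\mu=\kappa_0+\frac{2\kappa}{p+1},\qquad\alpha=\frac{2\kappa}\mu-\kappa.
\]
Then $\mu-\kappa=\kappa_0-q\kappa>0$ and $\frac{p+1}2(1-\mu)=\gamma-1-\kappa$. In case (i) we have $E_\kappa<\infty$. In case (ii), interpolation with the energy space allows us to assume $s=1-\frac\mu2>\frac12$. Write $w_j=r^{\frac{d-1}2}u_j$.

\begin{lemma}\label{split}
There are $z_\pm\in H^1_{loc}$ such that $v_0=w_0-z_--z_+$ and $v_1=w_1-z_-'+z_+'$ satisfy, for large $R$,
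\begin{gather}
\int_R^{2R}\big(|v_0'|^2+v_1^2+r^{-\gamma}|v_0|^{p+1}\big)dr\lesssim R^{-\kappa},\label{vdata}\\
\int_R^{2R}z_\pm^2\,dr\lesssim R^\alpha,\qquad[z_\pm]_R\lesssim R^{1-\mu}.\label{zdata}
\end{gather}
Moreover, either $z_\pm=0$ or $\mu<1$.
\end{lemma}

\begin{proof}
In case (i) take $z_\pm=0$. Here we use that $\int_R^{2R}r^{-2}w_0^2\,dr\lesssim R^{-\kappa_0}$, by H\"older's inequality.

In case (ii), take a smooth dyadic partition of unity $\chi(r/R)$ and put $w_{j,R}=\chi(r/R)w_j$. Consider the map $g\mapsto\chi(r/R)r^{\frac{d-1}2}g$, from radial $\dot H^m(\R^d)$ to the space on $\R$ with norm $\|(R^{-2}-\partial_r^2)^{m/2}\cdot\|_2$. It is bounded uniformly in $R$: for $m=1$ by Hardy's inequality, for $m=-1$ by duality, and for $|m|<1$ by interpolation. Hence
\[
\|(R^{-2}-\partial_r^2)^{\frac{s-j}2}w_{j,R}\|_2\lesssim1\quad(j=0,1),\qquad\|w_{0,R}\|_\infty\lesssim R^{s-\frac12}.
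\]

Let $\rho_\ell$ be a compactly supported mollifier at scale $\ell=R^{\kappa/\mu}\ll R$. Put $Z_{0,R}=w_{0,R}-\rho_\ell*w_{0,R}$. Let $Z_{1,R}$ be the compactly supported primitive of $w_{1,R}-\rho_\ell*w_{1,R}$. Both functions are supported in $r\approx R$. Plancherel's theorem gives
\[
\|(\rho_\ell*w_{0,R})'\|_2+\|\rho_\ell*w_{1,R}\|_2\lesssim\ell^{s-1}=R^{-\kappa/2},\qquad
\|Z_{j,R}\|_{\dot H^m}\lesssim\ell^{s-m}\quad(0\le m\le s).
\]
Since $s>\frac12$, we also have $\|Z_{j,R}\|_\infty\lesssim\ell^{s-1/2}$.

Set $z_\pm=\frac12\sum_R(Z_{0,R}\mp Z_{1,R})$, summed over large dyadic $R$. Then \eqref{zdata} holds, because $\ell^{2s}=R^\alpha$ and $\ell^{2s-1}\le R^{1-\mu}$. For large $r$ we have $v_j=\sum_R\rho_\ell*w_{j,R}$, and so $|v_0|^{p+1}\lesssim r^{\gamma-1-\kappa}$. This gives \eqref{vdata}.

For a sum of data of the two types, add the two decompositions.
\end{proof}

From now on we use coordinates $(\zeta,\xi)=(r-t,r+t)$ in the region $R_0\le\zeta\le\xi$, where $r\approx\xi$. Put
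\[
z=z_+(\zeta)+z_-(\xi),\qquad v=w-z,\qquad W=r^{-\gamma}F(v).
\]
Then $v$ has data $(v_0,v_1)$ on $\zeta=\xi$, and
\[
4v_{\xi\zeta}=r^{-\gamma}f(v)+S,\qquad S=r^{-\gamma}\big(f(w)-f(v)\big)+\lambda r^{-2}w.
\]
By \eqref{zdata},
\begin{equation}\label{zpt}
|z|^{p+1}\lesssim\xi^{\gamma-1-\kappa}.
\end{equation}

\begin{proposition}\label{ext}
There are $R_0$ and $B$ such that, for $R_0\le R\le T$,
\begin{align}
\int_R^TW(R,\xi)\,d\xi+\int_R^Tv_\zeta^2(\zeta,T)\,d\zeta&\le BR^{-\kappa},\label{e1}\\
\int_R^T(rv_\xi^2)(R,\xi)\,d\xi+\int_R^T(rW)(\zeta,T)\,d\zeta&\le BT^{1-\kappa}.\label{e2}
\end{align}
\end{proposition}

\begin{proof}
The equation for $v$ gives
\begin{align*}
\partial_\zeta(2v_\xi^2+W)-\partial_\xi(2v_\zeta^2+W)&=S(v_\xi-v_\zeta),\\
\partial_\zeta(2rv_\xi^2)-\partial_\xi(rW)&=v_\xi^2+\tfrac{\gamma-1}2W+rSv_\xi.
\end{align*}
Integrate over the triangle $\Delta=\{R\le\zeta\le\xi\le T\}$ and use \eqref{vdata}. The left sides of \eqref{e1} and \eqref{e2} are bounded, respectively, by
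\begin{equation}\label{tri}
C_1R^{-\kappa}+\iint_\Delta|S|(|v_\xi|+|v_\zeta|)\qquad\text{and}\qquad C_1T^{1-\kappa}+\iint_\Delta r|Sv_\xi|.
\end{equation}
Let $B(T_*)$ be the best constant in \eqref{e1}--\eqref{e2} for $T\le T_*$. It is continuous, and $B(R_0)=0$. Assume $B(T_*)\le2C_1$. The constants below do not depend on $R_0$ or $T_*$.

We first bound $v$ pointwise. Since $q\kappa<\kappa_0$, we have $\frac{p+3}{p+1}(\gamma-1-\kappa)\le\gamma-2\kappa$. Integrating $\partial_r|v_0|^{(p+3)/2}$ on $[\xi,2\xi]$ and using \eqref{vdata}, we get $|v_0(\xi)|^{p+3}\lesssim\xi^{\gamma-2\kappa}$. Next integrate $\partial_\zeta|v|^{(p+3)/2}$ from the diagonal. By \eqref{e1}, \eqref{e2} and \eqref{zpt},
\begin{equation}\label{vpt}
(|v|+|z|)^{p+3}\lesssim\xi^{\gamma-\kappa}\zeta^{-\kappa}.
\end{equation}

For $R_0\le R\le T$, let $Q$ be the part of $[R,2R]\times[T,2T]$ where $\zeta\le\xi\le T_*$. We claim that, for some $\eps>0$,
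\begin{equation}\label{Sest}
R^\kappa T\,\|S\|_{L^2(Q)}^2\lesssim T^{-2\eps}.
\end{equation}
Each bound below contains only nonnegative powers of $R$. It therefore suffices to check that the power of $T$ is negative when $R=T$.

By \eqref{vpt}, the term $\lambda r^{-2}w$ contributes $R^{1+\kappa}T^{-2}(T^{\gamma-\kappa}R^{-\kappa})^{\frac2{p+3}}$ to the left side of \eqref{Sest}. At $R=T$ the exponent is $-\frac{p+1}{p+3}(\mu-\kappa)<0$.

The remaining part of $S$ is $O\big(T^{-\gamma}(|v|+|z|)^{p-1}(|z_+(\zeta)|+|z_-(\xi)|)\big)$. It vanishes if $z_\pm=0$, so we may assume $\mu<1$.

If $p\le3$, then $2q\le1$. By \eqref{e1}, \eqref{e2} and \eqref{zpt}, the integral of $(|v|+|z|)^{p+1}$ across $Q$ is $O(T^\gamma R^{-\kappa})$ in the $\xi$ direction and $O(T^{\gamma-\kappa})$ in the $\zeta$ direction. H\"older's inequality and \eqref{zdata} bound the contribution by
\[
R^\kappa T^{1-2\gamma}\Big(R^\alpha T\,(T^{\gamma-1}R^{-\kappa})^{2q}+T^\alpha R\,(T^{\gamma-\kappa}R^{-1})^{2q}\Big).
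\]
At $R=T$ the exponent is $(\mu-\kappa)(2-\frac2\mu)<0$.

If $3<p<5$, then \eqref{vpt} and \eqref{zdata} give the bound
\[
R^\kappa T^{1-2\gamma}\,(T^{\gamma-\kappa}R^{-\kappa})^{\frac{2(p-1)}{p+3}}\,(R^\alpha T+T^\alpha R).
\]
At $R=T$ the exponent is $(\mu-\kappa)\big(\frac{4(p+1)}{p+3}-\frac2\mu\big)$. In this case $d=3$ and $\kappa_0<\frac12$. Hence $\mu<\frac{p+3}{p+1}\kappa_0<\frac{p+3}{2(p+1)}$, and the exponent is negative. This proves \eqref{Sest}.

By \eqref{e1} and \eqref{e2}, $\|v_\zeta\|_{L^2(Q)}^2\lesssim TR^{-\kappa}$ and $\|v_\xi\|_{L^2(Q)}^2\lesssim RT^{-\kappa}$. Therefore
\[
\iint_Q|Sv_\zeta|\lesssim R^{-\kappa}T^{-\eps},\qquad\iint_Q|Sv_\xi|\lesssim T^{-\kappa-\eps}(R/T)^{\frac{1-\kappa}2}.
\]
Sum over a dyadic covering of $\Delta$ in \eqref{tri}. This gives $B(T_*)\le C_1+CR_0^{-\eps}$. For large $R_0$, a continuity argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
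By time reversal it suffices to consider $t\to+\infty$. Since $\kappa_1<\kappa<\kappa_0$, equation \eqref{k1} allows us to choose $\beta$ with
\begin{equation}\label{beta}
\frac{(p+1)(\kappa_0-\kappa)}{2\kappa}<\beta<\frac{1-\kappa_0}{1-\kappa}<1.
\end{equation}
Let $T$ be large and $R=T^\beta$. We estimate $v$ on the distant cone $\zeta=R$, and then move to $\zeta=R_0$.

For $R_0\le\zeta\le R$, take norms in $\xi\in[T,3T]$. Proposition \ref{ext}, \eqref{zpt} and H\"older's inequality give
\[
\|v\|_{p+1}^{p+1}+\|w\|_{p+1}^{p+1}\lesssim T^\gamma\zeta^{-\kappa},\quad
\|v\|_2^2+\|w\|_2^2\lesssim T^{2-\kappa_0}\zeta^{-\frac{2\kappa}{p+1}},\quad
\|v_\xi\|_2^2\lesssim T^{-\kappa}.
\]
On $\zeta=R$ it follows that
\[
[v(R,\cdot)]_T\lesssim\|v\|_2\big(\|v_\xi\|_2+T^{-1}\|v\|_2\big)\lesssim T^{1-\frac{\kappa_0+\kappa}2}R^{-\frac\kappa{p+1}}.
\]

Applying \eqref{e1} on dyadic intervals in $\zeta$, we get $|v(R_0,\xi)-v(R,\xi)|^2\lesssim R^{1-\kappa}$. For the differences in $\xi$ we use the equation:
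\[
\partial_\zeta\delta_hv=\frac14\int_\xi^{\xi+h}\big(r^{-\gamma}f(w)+\lambda r^{-2}w\big)\,d\xi'.
\]
For $0<h\le T$, H\"older's inequality then gives
\[
\Big|\frac d{d\zeta}\,\frac1h\int_T^{2T}|\delta_hv|^2d\xi\Big|\lesssim T^{-\gamma}\|v\|_{p+1}\|w\|_{p+1}^p+T^{-2}\|v\|_2\|w\|_2\lesssim\zeta^{-\kappa}.
\]
Integrate over $[R_0,R]$, and add the contribution of $z$ from \eqref{zdata}. The trace $\varphi=w|_{\zeta=R_0}$ satisfies
\[
[\varphi]_T\lesssim T^{1-\frac{\kappa_0+\kappa}2-\frac{\beta\kappa}{p+1}}+T^{\beta(1-\kappa)}+T^{1-\mu}.
\]
By \eqref{beta} and $\mu>\kappa_0$, all three exponents are less than $1-\kappa_0$. Proposition \ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
By Proposition \ref{wp} and \eqref{Gconv}, convergence of data in $\mathcal H$ implies weak convergence of $G$ in $L^2$. So $\mathcal E-\|G\|_2^2$ is nonnegative and upper semicontinuous on $\mathcal H$, and its zero set is a $G_\delta$. The preceding proofs show that this set contains all compactly supported data, so it is dense. Intersect it with the corresponding set for $t\to-\infty$, and apply Lemma \ref{rad}.
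\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.
\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. 53 (2004), 1665--1680.
\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.
\bibitem{Dod1} B. Dodson, \emph{Global well-posedness for the radial, defocusing, nonlinear wave equation for $3<p<5$}, arXiv:1810.02879.
\bibitem{Dod2} B. Dodson, \emph{Sharp global well-posedness and scattering for the radial nonlinear intercritical wave equation}, arXiv:2311.06309.
\bibitem{DL} H. Du and B. Liu, \emph{Scattering for the defocusing energy-subcritical wave equation with an inverse-square potential in the critical space}, arXiv:2612.35163.
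\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Scattering profile for global solutions of the energy-critical wave equation}, J. Eur. Math. Soc. 21 (2019), 2117--2162.
\bibitem{Gla} R. Glassey, \emph{On the asymptotic behavior of nonlinear wave equations}, Trans. Amer. Math. Soc. 182 (1973), 187--200.
\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{Global well-posedness for semi-linear wave equations}, Comm. Partial Differential Equations 25 (2000), 1741--1752.
\bibitem{LS} L. Li and R. Shen, \emph{Energy distribution of solutions to defocusing semi-linear wave equation in higher dimensional space}, arXiv:2106.13994.
\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.
\bibitem{MSZ} C. Miao, R. Shen and T. Zhao, \emph{Scattering theory for the subcritical wave equation with inverse square potential}, arXiv:2005.14459.
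\bibitem{Shen3} R. Shen, \emph{Energy distribution of radial solutions to energy subcritical wave equation with an application on scattering theory}, arXiv:1808.08656.
\bibitem{Shend} R. Shen, \emph{Long time behaviour of finite-energy radial solutions to energy subcritical wave equation in higher dimensions}, arXiv:1912.12913.
\bibitem{Yang} S. Yang, \emph{Global behaviors of defocusing semilinear wave equations}, arXiv:1908.00606.
\end{thebibliography}
\end{document}
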